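\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Powers modulo commutators]{Powers modulo commutators and local Jordan automorphisms in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite-dimensional semisimple algebra over a field $F$ of characteristic $p\ge0$. For each $k\ge2$ we determine exactly when the condition $x^kD(x)\in[A,A]$ forces a linear map $D$ to be an inner derivation. For $k=2$ the only obstruction is a simple component $M_2(\F_2)$. We describe all linear maps $T$ with $T(x)^n-x^n\in[A,A]$ when the prime-to-$p$ part $m$ of $n$ satisfies $3\le m\le|F|$, and for $n=3$ over every field. In the first case they are central multiples of Jordan automorphisms, apart from an explicit family that occurs when $m-1$ is a power of $p$. Finally, every local Jordan automorphism of $A$ is a Jordan automorphism unless $F=\F_2$ and $A$ has a simple component $\F_8$, $\F_{16}$ or $\F_{32}$. These three exceptions are genuine.
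\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite-dimensional associative algebra over a field $F$ of characteristic $p\ge 0$, and let $[A,A]$ be the span of its commutators. For all positive integers $k$ and $n$, an inner derivation $D$ satisfies
\begin{equation}\label{cD}
x^kD(x)\in[A,A]\quad\mbox{for all $x\in A$,}
\end{equation}
and an inner automorphism $T$ satisfies
\begin{equation}\label{cT}
T(x)^n-x^n\in[A,A]\quad\mbox{for all $x\in A$.}
\end{equation}

Bre\v sar \cite{B} found converses for $k=2$ and $n=3$. If $p\ne2$, a linear solution of \eqref{cD} is an inner derivation modulo the radical. If $p\ne2,3$ and $A$ is semisimple, a linear solution of \eqref{cT} is a Jordan automorphism multiplied by a central cube root of $1$. He applied these results to local maps, which go back to Kadison \cite{K} and Larson and Sourour \cite{LS}. A linear map is a \emph{local Jordan automorphism} if at each point it agrees with some Jordan automorphism, and other local maps are defined likewise. The third theorem of \cite{B} says that a local Jordan automorphism of a simple algebra is a Jordan automorphism if $p\ne2,3$. Infinite-dimensional versions of the first two theorems, with extra hypotheses on the maps and the same restrictions on $p$, were obtained in \cite{ABEGV}. Our aim is to treat all exponents and all characteristics.

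Section \ref{s2} deals with \eqref{cD}. Theorem \ref{D} extends the first theorem of \cite{B} to every $k\ge2$ and every field, and lists exactly the simple algebras for which the conclusion fails. For each $k$ there are finitely many. For $k=2$ there is only $M_2(\F_2)$, the counterexample found in \cite{B}.

Section \ref{s3} deals with \eqref{cT}. Let $m$ be the prime-to-$p$ part of $n$, with $m=n$ if $p=0$. Theorem \ref{T} describes all solutions on a semisimple algebra when $3\le m\le|F|$. Neither inequality can be relaxed in general. The solutions are central multiples of Jordan automorphisms, except that an additional term $\beta\tau(x)$, with $\tau$ the reduced trace, appears when $m-1$ is a power of $p$. Theorem \ref{T2} adds the case $n=3$, $F=\F_2$, which completes the solution of the cubic problem over all fields. We do not classify the solutions when $m\ge4$ and $|F|<m$.

Our last result, Theorem \ref{L}, settles the question of local Jordan automorphisms for all semisimple algebras over all fields. Such a map is a Jordan automorphism, and the only obstructions are the $\F_2$-algebras $\F_8$, $\F_{16}$ and $\F_{32}$.

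For a matrix algebra, \eqref{cT} is a linear preserver problem. Over $\mathbb C$, the stabilizer of $\tr(x^n)$ on $M_s(\mathbb C)$, $s,n\ge3$, was determined in \cite{GIP}. Stabilizers of more general invariants were studied in \cite{G,GG} through overgroups of simple algebraic groups. Waterhouse \cite{W} treated the coefficients of the characteristic polynomial, where center-valued perturbations also occur in positive characteristic. From this line of work we take the strategy of finding the identity component of the stabilizer and then its normalizer. We need no classification of overgroups, because Theorem \ref{D} computes the Lie algebra of the stabilizer in every characteristic. The reductions to central simple algebras follow the ideas of \cite{B}.

\section{Derivations}\label{s2}

All algebras are finite-dimensional over $F$, and ``linear'' means $F$-linear. Let $B$ be a simple algebra with center $Z$, and let $K$ be an algebraic closure of $Z$. We identify $B_K=K\otimes_ZB$ with $M_s(K)$. The matrix trace restricts to the reduced trace $\tau:B\to Z$, whose kernel is $[B,B]$. On a semisimple algebra, $\tau$ is defined componentwise and takes values in the center. A \emph{simple quotient} of $A$ is a simple component $B$ of $A/\rad(A)$, and $\pi:A\to B$ denotes the natural map.

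We write $\epsilon_i$ for the standard basis columns and $e_{ij}=\epsilon_i\epsilon_j^t$ for the matrix units. Over any field, the rank one idempotents span all matrices, and the rank one nilpotents span the matrices of trace $0$.

\begin{lemma}\label{span}
Let $B$ be simple, $k\ge1$ and $c\in B$. If $\tau(x^kc)=0$ for all $x\in B$, then $c=0$.
\end{lemma}

\begin{proof}
If $Z$ is finite, then $B=M_s(Z)$. If $Z$ is infinite, the identity extends to $B_K$. So we may work in a matrix algebra. There $\tr(ec)=0$ for every idempotent $e$, and hence $c=0$.
\end{proof}

To a map $D$ on a matrix algebra we associate the form
$$b(x,y)=\tr(D(x)y).$$
If $D(x)=[a,x]$, then $b(x,y)=\tr(a[x,y])$ vanishes on commuting pairs. The next lemma is a converse. Recognizing derivations by their action on idempotents is a familiar idea; see \cite{BS}.

\begin{lemma}\label{idem}
Let $Z$ be a field and let $D$ be a $Z$-linear map on $B=M_s(Z)$. Suppose that $b(x,x)=0$ for all $x$, and that $b(e,f)=0$ for all orthogonal rank one idempotents $e,f$. Then $D$ is an inner derivation.
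\end{lemma}

\begin{proof}
Let $e=uv^t$ be a rank one idempotent. The hypotheses give $eD(e)e=0$ and $(1-e)D(e)(1-e)=0$. In particular,
\begin{equation}\label{corner}
\xi^tD(e)\eta=0\quad\mbox{whenever $\xi^tu=v^t\eta=0$.}
\end{equation}
They also give $b(1,e)=0$ for all such $e$, so $D(1)=0$. Thus $D(e_{ii})$ is supported on the off-diagonal positions of row $i$ and column $i$, and $D(e_{ii})_{ij}=-D(e_{jj})_{ij}$. It follows that $a=\sum_jD(e_{jj})e_{jj}$ satisfies $[a,e_{ii}]=D(e_{ii})$ for all $i$. After subtracting this inner derivation, we have $D(e_{ii})=0$.

Fix $i\ne j$ and put $y=D(e_{ij})$. Since $b$ is alternating, $y$ has zero diagonal and $y_{ji}=0$. Apply \eqref{corner} to $e_{ii}+e_{ij}$ and to $e_{jj}+e_{ij}$. This gives, respectively,
\begin{align*}
y_{hl}=0,\quad y_{hi}=y_{hj}&\qquad(h\ne i,\ l\notin\{i,j\}),\\
y_{hl}=0,\quad y_{il}=y_{jl}&\qquad(h\notin\{i,j\},\ l\ne j).
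\end{align*}
Hence all rows and columns of $y$ with index outside $\{i,j\}$ vanish. So $D(e_{ij})=c_{ij}e_{ij}$, where $c_{ij}=b(e_{ij},e_{ji})=-c_{ji}$.

For distinct $i,j,l$, use \eqref{corner} with $u=\epsilon_l+\epsilon_i$, $v=\epsilon_l+\epsilon_j$, $\xi=\epsilon_l-\epsilon_i$ and $\eta=\epsilon_l-\epsilon_j$. We get $c_{ij}=c_{il}+c_{lj}$. Therefore $D$ is the inner derivation given by $\diag(0,c_{21},\dots,c_{s1})$.
\end{proof}

Let $k\ge2$. We call a simple algebra $B$ \emph{$k$-exceptional} if one of the following holds:
\begin{enumerate}
\item[(E1)] $B\cong M_2(\F_2)$.
\item[(E2)] $B\cong M_2(\F_q)$, where $q$ is odd and $p(q^2-1)/2$ divides $k-1$.
\item[(E3)] $B\cong M_s(\F_q)$, where $s\ge2$, $q$ is even, and $\tr(x^{k+1})=\tr(x)\tr(x^k)$ for all $x\in M_s(\F_q)$.
\end{enumerate}

\begin{remark}\label{exc}
(a) Condition (E3) holds if $q^i-1$ divides $k-1$ for all $i\le s$, because every eigenvalue then satisfies $\lambda^k=\lambda$.

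Conversely, assume (E3). For a $2\times2$ block with nonzero eigenvalues $\lambda,\mu$ it gives $(\lambda/\mu)^{k-1}=1$. The ratio $\lambda/\mu$ can have order $q-1$ or $q+1$, so $q^2-1$ divides $k-1$. Also $s<2k$. Indeed, if $s\ge 2k$, take a block with characteristic polynomial $X^k-1$ and a block with characteristic polynomial $X-1$ when $k$ is odd, and a single block with characteristic polynomial $X^{k+1}-1$ when $k$ is even. In the first case $\tr(x^{k+1})=1$ and $\tr(x^k)=0$. In the second, $\tr(x^{k+1})=1$ and $\tr(x)=0$. Both contradict (E3).

Thus there are finitely many $k$-exceptional algebras, and in cases (E2) and (E3) we have $q^2\le k$.

(b) Let $B=M_2(Z)$ and consider the condition
\begin{equation}\label{prop}
x^k\in Zx\quad\mbox{for all $x\in B$.}
\end{equation}
Taking $x=\diag(1,\lambda)$ forces $Z=\F_q$ with $q-1\mid k-1$. Taking $1+e_{12}$, and then a primitive element of a subfield $\F_{q^2}$, gives $p\mid k-1$ and $q+1\mid k-1$. These three divisibilities also imply \eqref{prop}, since every $x$ is diagonalizable, or lies in a quadratic subfield, or is a scalar plus a nilpotent. So for $p\ne2$, \eqref{prop} is equivalent to (E2). For $p=2$ it implies (E3), because $\tr(x^2)=\tr(x)^2$.
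\end{remark}

Our first main result follows.

\begin{theorem}\label{D}
Let $A$ be a finite-dimensional algebra over an arbitrary field $F$, and let $k\ge2$.
\begin{enumerate}
\item[\rm(a)] Suppose that no simple quotient of $A$ is $k$-exceptional. Then every linear map $D:A\to A$ satisfying \eqref{cD} differs from an inner derivation by a map with values in $\rad(A)$.
\item[\rm(b)] If $A$ is semisimple and has a $k$-exceptional simple component, then some linear map satisfying \eqref{cD} is not an inner derivation.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\pi:A\to B$ be a simple quotient and let $y\in\ker\pi$. Comparing \eqref{cD} at $x$ and at $x+y$ gives $\tau(\pi(x)^k\pi D(y))=0$ for all $x$. By Lemma \ref{span}, $\pi D(y)=0$. So $D$ induces a solution of \eqref{cD} on each simple quotient, and it suffices to show that these are inner. We may thus assume that $A=B$ is simple, with center $Z$.

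\smallskip
\emph{Step 1: reduction to semilinear maps on matrices.} Suppose that $F$ is infinite. Replace $x$ by $x+\lambda y$, $\lambda\in F$, and take the coefficient of $\lambda$:
$$\tau(x^kD(y))=-\sum_{i=0}^{k-1}\tau(x^iyx^{k-1-i}D(x)).$$
The right side is $Z$-linear in $y$, so $D$ is $Z$-linear by Lemma \ref{span}. Its extension to $B_K$ still satisfies \eqref{cD}. If the extension is a derivation, then $D$ is a $Z$-linear derivation of $B$, and so is inner.

Suppose that $F$ is finite, so that $B=M_s(Z)$. Write $D=\sum_\sigma D_\sigma$, where $\sigma$ runs over ${\rm Gal}(Z/F)$ and $D_\sigma$ is $\sigma$-semilinear. Replacing $x$ by $zx$ gives $\sum_\sigma\sigma(z)\tr(x^kD_\sigma(x))=0$ for all $z\in Z^*$. By the independence of characters, each $D_\sigma$ satisfies \eqref{cD}.

It remains to consider the following situation: $B=M_s(Z)$ is not $k$-exceptional, $D$ is $\sigma$-semilinear for an automorphism $\sigma$ of $Z$, and
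$$b(x,x^k)=0\quad\mbox{for all $x\in B$.}$$
We must show that $D=0$ if $\sigma\ne{\rm id}$, and that $D$ is inner if $\sigma={\rm id}$. These assumptions are unaffected by a change of basis. The case $s=1$ is trivial, so let $s\ge2$.

\smallskip
\emph{Step 2: $b(w,w)=0$ for all $w$ of rank one.} Clearly $b(e,e)=0$ for every idempotent $e$. If $w^2=0$ and $ew=we=0$, then $(e+w)^k=e$, and hence
\begin{equation}\label{nil}
b(w,e)=0.
\end{equation}
A rank one matrix is a multiple of an idempotent or is similar to $e_{12}$, so we may take $w=e_{12}$. If $|Z|>2$, the idempotents $e_{11}+\lambda w$ give
$$\sigma(\lambda)b(w,e_{11})+\lambda b(e_{11},w)+\lambda\sigma(\lambda)b(w,w)=0\quad\mbox{for all $\lambda\in Z^*$.}$$
The character $\lambda\sigma(\lambda)$ differs from the other two, so $b(w,w)=0$. If $|Z|=2$, then $s\ge3$. In this case \eqref{nil} applies to the four idempotents $(\epsilon_3+\lambda\epsilon_1)(\epsilon_3+\mu\epsilon_2)^t$ with $\lambda,\mu\in\{0,1\}$, and their alternating sum is $w$.

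Thus $b(uv^t,uv^t)=0$ for all columns $u,v$. If $\sigma\ne{\rm id}$, a $\sigma$-sesquilinear form $h$ with $h(u,u)=0$ for all $u$ is zero, because $\sigma(\lambda)h(u',u)+\lambda h(u,u')=0$ for all $\lambda$. Applying this first in $u$ and then in $v$, we get $b(uv^t,u'v'^t)=0$, so $D=0$. From now on $\sigma={\rm id}$.

\smallskip
\emph{Step 3: $b$ is alternating.} By Step 2, it is enough to show that
$$\psi(u,u';v,v')=b(uv^t,u'v'^t)+b(u'v'^t,uv^t)$$
is identically zero. Again by Step 2, $\psi$ vanishes when $u=u'$ and when $v=v'$. We may therefore assume that $u,u'$ are independent, and then that $u=\epsilon_1$ and $u'=\epsilon_2$.

Let $y,y'$ lie in the span of $\epsilon_3,\dots,\epsilon_s$. Then $\epsilon_1(\epsilon_1+y)^t$, $\epsilon_2(\epsilon_2+y')^t$ and their sum are idempotents. Hence $\psi(\epsilon_1,\epsilon_2;\epsilon_1+y,\epsilon_2+y')=0$. The alternating form $\psi(\epsilon_1,\epsilon_2;\cdot,\cdot)$ thus vanishes on the pairs $(\epsilon_1,\epsilon_2)$, $(y,\epsilon_2)$, $(\epsilon_1,y')$ and $(y,y')$. So it is zero.

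\smallskip
\emph{Step 4: there is a $\gamma\in Z$ with $2\gamma=0$ such that $b(e,f)=\gamma$ for all orthogonal rank one idempotents $e,f$.}

First let $s\ge3$. By \eqref{nil} and Step 3, $b(e,\cdot)$ vanishes on the trace zero elements of $(1-e)B(1-e)$. Hence $b(e,f)=\gamma(e)$ does not depend on $f$, and $\gamma(e)=-\gamma(f)$. Using three mutually orthogonal idempotents we obtain $2\gamma(e)=0$ and $\gamma(e)=\gamma(f)$.

It remains to see that the orthogonality graph on rank one idempotents is connected. All $e_{ii}$ lie in one component. This component is invariant under conjugation by diagonal and elementary matrices, since each of them commutes with some $e_{ii}$. These matrices generate ${\rm GL}_s(Z)$, which is transitive on the vertices.

Now let $s=2$, so $|Z|>2$. By Remark \ref{exc}(b), there is a nonscalar $x$ with $x^k=ax+c1$, where $a,c\in Z$ and $c\ne0$. Then $b(\cdot,1)$ vanishes on the span $W$ of the conjugates of $x$. We may assume that $x_{21}\ne0$. For all $\lambda\in Z$, the space $W$ contains
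$$(1+\lambda e_{12})x(1-\lambda e_{12})=x+\lambda[e_{12},x]-\lambda^2x_{21}e_{12}.$$
So $W$ contains $e_{12}$ and its conjugates, and hence all matrices of trace $0$. Therefore $b(y,1)=\gamma\tr(y)$ for some $\gamma$. We have $2\gamma=b(1,1)=0$ and $b(e,1-e)=\gamma$.

\smallskip
\emph{Step 5.} If $\gamma=0$, then $D$ is inner by Lemma \ref{idem}. If $\gamma\ne0$, then $p=2$, and Lemma \ref{idem} applies to $x\mapsto D(x)-\gamma(x+\tr(x)1)$. This map is inner, so $x\mapsto x+\tr(x)1$ satisfies \eqref{cD}. That is the trace identity in (E3). For $x=\diag(1,\lambda,0,\dots,0)$ it gives $\lambda^k=\lambda$, so $Z$ is finite. Then $B$ is $k$-exceptional, a contradiction.

\smallskip
(b) It suffices to find such a map on the exceptional component and extend it by zero.

In case (E1), only $12$ matrices have $x^k\ne0$. So \eqref{cD} imposes at most $12$ linear conditions on a space of dimension $16$, whereas the inner derivations form a space of dimension $3$. In case (E2), \eqref{prop} shows that every alternating form $b$ gives a solution, and these forms make up a space of dimension $6>3$ over $Z$. In case (E3), take $D(x)=x+\tr(x)1$. It is not inner, since $b(e_{11},e_{22})=1$.
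\end{proof}

Since $xD(x)x-x^2D(x)$ is a commutator, the case $k=2$ gives the following form of the first theorem of \cite{B}.

\begin{corollary}
Let $A$ be a finite-dimensional algebra over any field. If $M_2(\F_2)$ is not a simple quotient of $A$, then every linear map $D$ with $xD(x)x\in[A,A]$ for all $x$ is an inner derivation modulo $\rad(A)$.
\end{corollary}

The next corollary was known for $p\ne2$ \cite{B} and for matrix algebras \cite{AA}.

\begin{corollary}
On a finite-dimensional semisimple algebra over any field, all local inner derivations are inner derivations.
\end{corollary}

\begin{proof}
Such a map preserves the simple components and satisfies \eqref{cD} with $k=2$. Theorem \ref{D} covers every component except $M_2(\F_2)$. On that component $b$ vanishes on commuting pairs, so Lemma \ref{idem} applies.
\end{proof}

\section{Jordan automorphisms}\label{s3}

A \emph{Jordan automorphism} is a bijective linear map $J$ with $J(x^2)=J(x)^2$ and $J(xyx)=J(x)J(y)J(x)$. The second condition is redundant if $p\ne2$. By the theorem of Herstein and Smiley \cite{H,S}, an additive map onto a prime ring with these two properties is a homomorphism or an antihomomorphism. Hence a Jordan automorphism $J$ of a semisimple algebra permutes the simple components, and acts on each as an isomorphism or an antiisomorphism.

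If $J$ fixes the center $Z$ pointwise, then it is $Z$-linear. Extending scalars, we see that it then preserves $\tau$. The $Z$-linear maps of a semisimple algebra are exactly the elements of its multiplication algebra, which is the language used in \cite{B}.

We use one fact about algebraic groups: every automorphism of the algebraic group ${\rm PGL}_s(K)$ is inner, or is an inner automorphism composed with $g\mapsto(g^t)^{-1}$ \cite[\S27.4]{Hu}.

\begin{lemma}\label{norm}
Let $B$ be simple with center $Z$ and $B_K=M_s(K)$, where $s\ge2$. Let $V$ be $B$ or $B/Z$. Let $G$ be a closed subgroup of ${\rm GL}(K\otimes_ZV)$ that contains all conjugations and whose Lie algebra consists of inner derivations. Suppose that $S:V\to V$ is $Z$-linear and that its scalar extension lies in $G$. Then $S$ is induced by
$$x\mapsto\gamma J(x)+\delta\tau(x),$$
where $\gamma\in Z^*$, $\delta\in Z$, and $J$ is a $Z$-linear automorphism or antiautomorphism of $B$.
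\end{lemma}

\begin{proof}
The conjugations form a closed connected subgroup $H\cong{\rm PGL}_s(K)$ of $G$. Since $\dim G\le s^2-1$, it is the identity component, and so $S$ normalizes $H$. By the fact just quoted, there is an automorphism or antiautomorphism $J$ of $B_K$ such that $C=J^{-1}S$ commutes with $H$.

Commuting with the diagonal torus gives $C(e_{12})=\gamma e_{12}$ for some $\gamma\in K^*$. Then $C-\gamma$ kills all conjugates of $e_{12}$, and hence all matrices of trace $0$. So $C(x)=\gamma x+\tr(x)c$ with $c$ fixed by $H$. Conjugating by diagonal and elementary matrices shows that $c$ is scalar; it is zero if $V=B/Z$. This gives the required form over $K$.

To descend to $Z$, note that $\gamma J(B)\subseteq B+K1$. Taking commutators, we obtain $\gamma^2J([B,B])\subseteq B$. Choose a noncentral $y\in[B,B]$. Then $w=\gamma^2J(y)$ lies in $B\setminus Z$, and $\gamma^{-1}w\in B+K1$. This forces $\gamma\in Z$, and so $J([B,B])\subseteq B$. The commutators generate $B$ as a $Z$-algebra, as one sees in $M_s(K)$. Hence $J(B)=B$. Finally, if $V=B$, then $\delta\tau(x)=S(x)-\gamma J(x)\in B$ gives $\delta\in Z$.
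\end{proof}

From now on $m$ is the prime-to-$p$ part of $n$. If $p>0$, then $\tau(x^p)=\tau(x)^p$. So, on a semisimple algebra, \eqref{cT} is equivalent to
\begin{equation}\label{tm}
\tau(T(x)^m)=\tau(x^m)\quad\mbox{for all $x$.}
\end{equation}

\begin{lemma}\label{red}
Let $A$ be any finite-dimensional algebra, let $3\le m\le|F|$, and let $T$ be a linear map satisfying \eqref{cT}. For each simple quotient $\pi:A\to B$ we have $\pi T=T_B\pi$, where $T_B$ is bijective and linear over the center $Z$ of $B$. The extension of $T_B$ to $B_K$ preserves $\tr(x^m)$.
\end{lemma}

\begin{proof}
A homogeneous polynomial of degree $m$ that vanishes at all points over a field with at least $m$ elements is zero. Indeed, by induction it is divisible by the last variable, and setting that variable equal to $1$ leaves a polynomial of degree less than $m$ that vanishes everywhere.

Put $U=\pi T$. As above, $\tau(U(x)^m)=\tau(\pi(x)^m)$, and this is a formal identity. We may therefore replace $x$ by $x+\lambda y$ and compare the coefficients of $\lambda$. Since $m\ne0$ in $F$,
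$$\tau(U(x)^{m-1}U(y))=\tau(\pi(x)^{m-1}\pi(y)).$$
By Lemma \ref{span}, $\ker U\subseteq\ker\pi$. Comparing dimensions, we see that the kernels coincide and $U$ is onto. So $U=T_B\pi$ with $T_B$ bijective.

The same identity now gives $\tau(u^{m-1}(T_B(zy)-zT_B(y)))=0$ for all $u,y\in B$ and $z\in Z$. Hence $T_B$ is $Z$-linear. The last assertion follows from the first paragraph, applied over $Z$.
\end{proof}

We can now prove the second main result.

\begin{theorem}\label{T}
Let $A$ be a finite-dimensional semisimple algebra with center $Z$ over a field $F$ of characteristic $p\ge0$. Suppose that the prime-to-$p$ part $m$ of $n$ satisfies $3\le m\le|F|$. For a linear map $T:A\to A$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $T(x)^n-x^n\in[A,A]$ for all $x\in A$.
\item[\rm(ii)] There are a $Z$-linear Jordan automorphism $J$ and elements $\alpha,\beta\in Z$ such that $\alpha^m=1$ and
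$$T(x)=\alpha\big(J(x)+\beta\tau(x)\big)\quad\mbox{for all $x\in A$.}$$
Here $\beta=0$ unless $p>0$ and $q=m-1$ is a power of $p$, in which case the condition on $\beta$ is
$$\beta+\beta^q+\tau(1)\beta^{q+1}=0.$$
\end{enumerate}
\end{theorem}

\begin{proof}
If $q$ is a power of $p>0$ and $c$ is central, then $(x+c)^{q+1}=(x^q+c^q)(x+c)$. Hence
\begin{equation}\label{shift}
\tau((x+c)^{q+1})=\tau(x^{q+1})+c\,\tau(x)^q+c^q\tau(x)+\tau(1)c^{q+1}.
\end{equation}
Since $J$ preserves powers and $\tau$, it follows that (ii) implies \eqref{tm}, and so (i).

Assume (i). By Lemma \ref{red}, we may suppose that $A=B$ is simple and that $T$ is bijective and $Z$-linear. If $B=Z$, then $T(x)=\alpha x$ with $\alpha^m=1$. So let $s\ge2$.

Let $G\subseteq{\rm GL}(M_s(K))$ be the stabilizer of $\tr(x^m)$. Every $D$ in its Lie algebra satisfies $m\tr(x^{m-1}D(x))=0$. As $m\ne0$ in $K$ and $m-1\ge2$, Theorem \ref{D} shows that $D$ is an inner derivation. Lemma \ref{norm} now gives $T(x)=\gamma J(x)+\delta\tau(x)$.

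The bijection $J^{-1}T:x\mapsto\gamma x+\delta\tr(x)1$ lies in $G$ and preserves the diagonal matrices. Therefore
\begin{equation}\label{fermat}
\sum_{i=1}^s\mu_i^m=\sum_{i=1}^s\lambda_i^m,\quad\mbox{where }\mu_i=\gamma\lambda_i+\delta(\lambda_1+\dots+\lambda_s),
\end{equation}
and the $\mu_i$ are independent linear forms in the indeterminates $\lambda_i$.

Suppose that $m-1$ is not a power of $p$. Differentiating \eqref{fermat} with respect to the coordinate $\mu_1$ shows that $\mu_1^{m-1}$ is a linear combination of the $\lambda_i^{m-1}$. Since $(X+Y)^{m-1}\ne X^{m-1}+Y^{m-1}$, the form $\mu_1$ involves only one variable. Thus either $\delta=0$, or $s=2$ and $\gamma=-\delta$. In the latter case $T(x)=\delta J(\tau(x)-x)$, and $x\mapsto\tau(x)-x$ is an antiautomorphism. In both cases $T$ is a Jordan automorphism multiplied by some $\alpha\in Z$, and \eqref{tm} gives $\alpha^m=1$.

Suppose that $m=q+1$ with $q$ a power of $p$, and put $\beta=\delta/\gamma$. By \eqref{shift}, the left side of \eqref{fermat} equals
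$$\gamma^m\Big(\sum_i\lambda_i^{q+1}+(\beta+\beta^q+s\beta^{q+1})\big(\sum_i\lambda_i\big)^{q+1}\Big).$$
The coefficient of $\lambda_1^q\lambda_2$ gives the equation for $\beta$, and then $\gamma^m=1$.
\end{proof}

Lemma \ref{red} also yields the corresponding statement for algebras with radical.

\begin{corollary}
Let $A$ be a finite-dimensional algebra and let $3\le m\le|F|$. A linear map satisfying \eqref{cT} leaves $\rad(A)$ invariant and induces on $A/\rad(A)$ a map of the form {\rm(ii)}. The converse holds if $\rad(A)\subseteq[A,A]$.
\end{corollary}

The following examples explain the term $\beta\tau(x)$ and the hypotheses on $m$.

\begin{example}
Let $s\ge3$ and $\beta\ne0$. The map $x\mapsto x+\beta\tr(x)1$ on $M_s(F)$ sends $e_{11}$ to a matrix of rank at least $2$. So it is not a scalar multiple of a Jordan automorphism. Since $0$ is a simple root of $X+X^q+sX^{q+1}$, admissible values $\beta\ne0$ always exist when $F$ is algebraically closed.

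For $p=2$, $n=3$ and even $s$, one can take $\beta=1$. This map, with $s=2$, is offered in the arXiv version of \cite{B} to show that characteristic $2$ must be excluded. For $s=2$ it is the adjugate, which is an antiautomorphism, but for $s=4$ it does give a counterexample.
\end{example}

\begin{example}
If $m=1$, then by \eqref{tm} the solutions are all the linear maps preserving $\tau$. This includes the case $n=p=3$. If $m=2$, the solutions on $M_s(F)$ form the full orthogonal group of $\tr(x^2)$.

If $F=\F_q$, $A=\F_{q^2}$ and $n=m=q+1$, then $T(x)=x^q$ satisfies (i). It is not $Z$-linear, so it does not satisfy (ii). Thus $m\le|F|$ cannot be replaced by $m\le|F|+1$. For large $n$ the conclusion can fail completely: if $q^i-1$ divides $n-1$ for all $i\le s$, then $\tr(x^n)=\tr(x)$ on $M_s(\F_q)$.
\end{example}

For $n=3$, only the field $\F_2$ remains. Here polarization loses information, and two further families appear.

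\begin{theorem}\label{T2}
Let $A$ be a finite-dimensional semisimple $\F_2$-algebra. A linear map $T:A\to A$ satisfies $T(x)^3-x^3\in[A,A]$ for all $x$ if and only if, for every simple component $B=M_s(Z)$ with projection $\pi$,
$$\pi T(x)=\alpha\big(J(\pi(x))+g(x)\big).$$
Here $\alpha\in Z$, $\alpha^3=1$, $J$ is a $Z$-linear Jordan automorphism of $B$, and $g:A\to Z$ is a linear map of one of the following types, where $t=\tr\circ\,\pi$:
\begin{enumerate}
\item[\rm(a)] $g=\beta t$, with $\beta\in Z$ and $\beta+\beta^2+s\beta^3=0$.
\item[\rm(b)] $Z=\F_2$, $s$ is even, and $g$ is arbitrary.
\item[\rm(c)] $Z=\F_4$, $s$ is odd, and $g=t+\zeta t^2$ with $\zeta\in Z^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $U=\pi T$ and $\phi(x)=\tr(x^3)$. We have to solve $\phi U=\phi\pi$.

Suppose first that $U=\alpha(J\pi+g)$, with $\alpha$ and $J$ as stated and with some linear $g:A\to Z$. By \eqref{shift}, the equation becomes
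$$t^2g+tg^2+sg^3=0.$$
Recall that a group is never the union of two proper subgroups, and that if it is the union of three, then each has index $2$.

For even $s$, the equation says that $A=\ker t\cup\ker g\cup\ker(t+g)$. So $g\in\{0,t\}$ or $|Z|=2$, and in the latter case every $g$ is a solution. For odd $s$, it says that $(t+g)^3=t^3$. Then $A$ is the union of the subgroups $\ker(t+g+\zeta t)$, where $\zeta\in Z$ and $\zeta^3=1$, and any two of them intersect in $\ker t$. If one of them is $A$, we get (a). Otherwise $|Z|=4$, and $t+g$ is $t$ followed by an additive bijection of $\F_4$. These bijections are $z\mapsto\zeta z$ and $z\mapsto\zeta z^2$, and they all preserve cubes. So the solutions $g$ are exactly those listed.

It remains to show that $\phi U=\phi\pi$ implies $U\equiv\alpha J\pi$ modulo $Z$. This is trivial for $s=1$, so let $s\ge2$. The third difference of $\phi$ is the trilinear form
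$$\omega(x,y,z)=\tr(x[y,z]),$$
whose radical is $Z$. We have $\omega(Ux,Uy,Uz)=\omega(\pi x,\pi y,\pi z)$, so $Ux\in Z$ implies $\pi x\in Z$. By counting, there is an additive bijection $S$ of $B/Z$ with $S(\pi x+Z)=Ux+Z$. It preserves $\omega$, and is therefore $Z$-linear by nondegeneracy.

\smallskip
{\bf Case 1: $s\ge3$.} Let $G$ be the stabilizer of $\omega$ in ${\rm GL}(M_s(K)/K1)$, and let $D$ lie in its Lie algebra. Thus
\begin{equation}\label{lie}
\omega(Dx,y,z)+\omega(x,Dy,z)+\omega(x,y,Dz)=0.
\end{equation}
We claim that $D$ is inner. We compute with representatives in $M_s(K)$, whose commutators are well defined. By \eqref{lie},
\begin{equation}\label{comm}
[Dx,y]+[x,Dy]=0\quad\mbox{whenever $[x,y]=0$.}
\end{equation}

For diagonal $x$, put $\rho_{ij}(x)=x_{ii}-x_{jj}$. For diagonal $x$ and $y$, \eqref{comm} gives $(Dx)_{ij}\rho_{ij}(y)=(Dy)_{ij}\rho_{ij}(x)$. Hence $(Dx)_{ij}=a_{ij}\rho_{ij}(x)$ for $i\ne j$, with constants $a_{ij}$. After subtracting an inner derivation, we may assume that $D$ preserves the diagonal matrices.

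Next take $x\in\ker\rho_{ij}$ and $y=e_{ij}$ in \eqref{comm}. The $(i,j)$ entry gives $\rho_{ij}(Dx)=0$, and then $[x,De_{ij}]=0$. The first relation says that $\rho_{ij}D$ is a multiple of $\rho_{ij}$. Since $\rho_{il}=\rho_{ij}+\rho_{jl}$, all the multipliers equal one scalar $\theta$. So $Dx\equiv\theta x$ modulo scalars for diagonal $x$. The second relation, with $x=e_{ll}$ and $l\ne i,j$, gives
$$De_{ij}=h_{ij}+c_{ij}e_{ij}+d_{ij}e_{ji}$$
with $h_{ij}$ diagonal and $c_{ij},d_{ij}\in K$. For $l\ne i,j$, apply \eqref{comm} to the pair $e_{ij},e_{il}$. This gives $d_{ij}=0$ and $\rho_{il}(h_{ij})=0$. The pair $e_{ij},e_{lj}$ then gives $\rho_{lj}(h_{ij})=0$. Thus $h_{ij}$ is scalar.

Finally, \eqref{lie} for the triples $(e_{ii},e_{ij},e_{ji})$ and $(e_{ij},e_{jl},e_{li})$ yields
$$\theta+c_{ij}+c_{ji}=0,\qquad c_{ij}+c_{jl}+c_{li}=0.$$
Adding the second relation to the one for the reverse cyclic order gives $3\theta=0$, so $\theta=0$. As in Lemma \ref{idem}, $D$ is then inner.

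By Lemma \ref{norm}, $S$ is induced by some $\gamma J$. Since $p=2$, both automorphisms and antiautomorphisms preserve $\omega$. Hence $\gamma^3=1$.

\smallskip
{\bf Case 2: $s=2$.} Now $\phi(x)=\tr(x)(\tr(x)^2+\det x)$, and $\tr$ is defined on $B/Z$.

Let $Z=\F_2$. By \eqref{shift}, $\phi$ is also defined on $B/Z$. It is nonzero exactly on the three cosets $\{e,1-e\}$ of rank one idempotents, and these form a basis of $B/Z$. The map $S$ permutes them. Every such permutation is induced by conjugation with an element of ${\rm GL}_2(\F_2)$, as required.

Let $|Z|\ge4$. If $\tr(Ux)=0$, then $\phi(\pi x+c)=0$ for all $c\in Z$. By \eqref{shift}, $c\,t(x)^2+c^2t(x)=0$ for all $c$, and so $t(x)=0$. The nonzero $Z$-linear functionals $\tr\circ\,S$ and $\tr$ are therefore proportional, say $\tr(Ux)=\lambda t(x)$ with $\lambda\in Z^*$. Consequently
$$h(x)=\lambda\det(Ux)+\det(\pi x)+(1+\lambda^3)t(x)^2$$
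vanishes whenever $t(x)\ne0$. Also $h(0)=0$, and the third differences of $h$ are zero.

Given $x$ with $t(x)=0$, choose $y,z$ such that $t(y)$, $t(z)$ and $t(y+z)$ are nonzero. The third difference in the directions $x,y,z$ shows that $h(x)=0$. Thus $h=0$. Polarizing, we obtain $\lambda\langle Ux,Uy\rangle=\langle\pi x,\pi y\rangle$, where $\langle\cdot,\cdot\rangle$ is the nondegenerate polar form of $\det$. As in Lemma \ref{red}, it follows that $U=T_B\pi$ with $T_B$ bijective and $Z$-linear. Theorem \ref{T}, applied to $B$ over the field $Z$, completes the proof.
\end{proof}

We turn to local maps. Over infinite fields we follow the argument of \cite{B}, with an exponent chosen to suit the characteristic. The use of a normal basis also comes from \cite{B}. For finite matrix algebras we use the classical method of rank one preservers.

\begin{theorem}\label{L}
Let $A$ be a finite-dimensional semisimple algebra over an arbitrary field $F$. The following are equivalent:
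\begin{enumerate}
\item[\rm(i)] Every local Jordan automorphism of $A$ is a Jordan automorphism.
\item[\rm(ii)] Either $F\ne\F_2$, or no simple component of $A$ is isomorphic to $\F_8$, $\F_{16}$ or $\F_{32}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T$ be a local Jordan automorphism. It is bijective and $T(1)=1$. We may compose it freely with Jordan automorphisms.

\smallskip
{\bf Case 1: $F$ is infinite.} Put $n=7$ if $p\in\{2,3\}$, and $n=3$ otherwise. Then $m=n$, and $n-1$ is not a power of $p$.

The center $Z$ has finitely many $F$-automorphisms. So the $Z$-linear Jordan automorphisms form a subgroup of finite index in the group of all Jordan automorphisms. Let $J_1,\dots,J_r$ represent its left cosets. For each $x$ we have $T(x)=J_iJ(x)$ for some $i$ and some $Z$-linear $J$. Hence at least one of the polynomial maps
$$x\mapsto\tau\big((J_i^{-1}T(x))^n\big)-\tau(x^n)$$
vanishes at $x$. A vector space over an infinite field is not a finite union of proper Zariski closed subsets, so one of these maps vanishes identically. By Theorem \ref{T}, the corresponding $J_i^{-1}T$ is a Jordan automorphism multiplied by a central element $\alpha$. Evaluating at $1$ gives $\alpha=1$.

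\smallskip
{\bf Case 2: $F$ is finite.} Let $B$ be a simple component. Each element of $T(B)$ lies in a simple component isomorphic to $B$; note that $B$ is isomorphic to its opposite algebra. Since $T(B)$ is closed under addition, it lies in a single component, and so equals it. After composing with an automorphism, we may assume that $T$ preserves every component. Its restrictions are then local Jordan automorphisms.

Conversely, a local Jordan automorphism of one component extends to $A$ by the identity on the others. It therefore suffices to prove the theorem for $A=M_s(Z)$.

\smallskip
\emph{Let $s\ge2$.} The map $T$ preserves ranks and idempotents. The $T(e_{ii})$ are $s$ rank one idempotents with sum $1$, so they are orthogonal. After a conjugation, $T(e_{ii})=e_{ii}$.

If $uv^t+u'v'^t$ has rank at most one, then $u,u'$ or $v,v'$ are dependent. Hence the nonzero elements of an additive group of matrices of rank at most one share their column space or their row space. It follows that $T$ permutes the two sets $e_{ii}A$ and $Ae_{ii}$. Composing with the transpose if necessary, we may assume that it preserves them for $i=1$. For $j\ne1$, the set $e_{11}A$ meets $Ae_{jj}$ nontrivially and $e_{jj}A$ trivially. So $T$ preserves $Ae_{jj}$ and $e_{jj}A$ as well.

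Thus $T(ze_{ij})=t_{ij}(z)e_{ij}$ with $F$-linear bijections $t_{ij}$ of $Z$, and $t_{ii}(1)=1$. After a diagonal conjugation, also $t_{1j}(1)=1$. Since $T$ preserves rank one,
$$t_{ij}(a)t_{hl}(d)=t_{il}(b)t_{hj}(c)\quad\mbox{whenever $i\ne h$, $j\ne l$ and $ad=bc$.}$$
Taking $a=b=c=d=1$ and $i=j=1$, we get first $t_{h1}(1)=1$ and then $t_{hl}(1)=1$. The choices $(a,b,c,d)=(z,z,1,1)$ and $(z,1,z,1)$ show that all $t_{ij}$ coincide. The choice $(a,ad,1,d)$ shows that this common map is multiplicative. So $T$ applies an automorphism of $Z$ entrywise, and is an automorphism of $A$.

\smallskip
\emph{Let $s=1$} and $d=[Z:F]$. Choose a normal basis $a_i$, $i\in\mathbb Z/d\mathbb Z$, on which the Galois group acts by translating the indices. Then $T(a_i)=a_{\nu(i)}$ for a permutation $\nu$, and we may assume that $\nu(0)=0$.

If $F\ne\F_2$, take $\lambda\in F\setminus\{0,1\}$. For $j\ne0$, the element $a_0+\lambda a_{\nu(j)}$ is a translate of $a_0+\lambda a_j$. This forces $\nu(j)=j$, so $T$ is the identity.

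If $F=\F_2$, the elements of $Z$ correspond to the subsets of $\mathbb Z/d\mathbb Z$. The local condition says that $\nu$ sends every subset to a translate of itself. Applied to the sets $\{i,i+1\}$, it gives $\nu=\pm{\rm id}$. For $d\le2$ these two maps coincide.

For $d\ge6$, the set $\{0,1,3\}$ has three distinct cyclic gaps $1,2,d-3$. Negation reverses their cyclic order, so it does not send this set to a translate. Hence $\nu={\rm id}$.

For $d=3,4,5$, every subset or its complement has at most two elements, and $-\{i,j\}=\{i,j\}-(i+j)$. So $a_i\mapsto a_{-i}$ defines a local automorphism. It is not a translation, and therefore not a Jordan automorphism. These are exactly the three cases excluded in (ii).
\end{proof}

\begin{corollary}
On a finite-dimensional semisimple algebra over any field, every local inner automorphism is a Jordan automorphism that is linear over the center.
\end{corollary}

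\begin{proof}
Such a map preserves the simple components and fixes the center pointwise. It is thus the identity on the commutative components, and Theorem \ref{L} applies to the others.
\end{proof}

\end{document}
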